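\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sphere}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\bh}{bh}
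\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\title[Counting stably trivial vector bundles]{Counting stably trivial vector bundles\\ with $p$-adic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size of the set $\Vect^0_r(\CP^n)$ of stably trivial complex topological vector bundles of rank $r$ on $\CP^n$. For every $r\geq 2$ and every large corank $c=n-r$, we show that it has at least $\exp(\epsilon\, c\min(r,c))$ elements, where $\epsilon>0$ is an absolute constant. In the metastable range $c\leq r$, where this set is a group, every fixed prime $p$ contributes a subgroup of order $p^{\Omega(c^2)}$, uniformly in $r$, and the logarithm of the $p$-primary exponent is determined up to a bounded factor. We also show that the image of the complex $e$-invariant has order $\exp(\Theta(c^2))$. The bundles are built from the logarithm of a spherical fibration and are distinguished by residues on a $p$-adic annulus.
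\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chern classes determine a complex topological vector bundle on $\CP^n$ up to stable isomorphism, and up to isomorphism if its rank is at least $n$. In lower rank, the simplest measure of what they miss is the finite set $\Vect^0_r(\CP^n)$ of isomorphism classes of stably trivial rank $r$ bundles. Atiyah and Rees \cite{AR} found a nontrivial element for $r=2$ and $n=3$, and Rees \cite{Rees} and Smith \cite{Smith} found one for $r=2$ and each $n\geq 5$.

Hu \cite[Theorem 2.1]{Hu} made the problem stable in the \emph{metastable range} $n\leq 2r$, where he proved that
\begin{equation}\label{eq:hu}
\Vect^0_r(\CP^n)\cong\{\CP^n_r,\Sigma\CP^n_r\}.
\end{equation}
Here $\CP^n_r=\CP^n/\CP^{r-1}$, and braces denote stable homotopy classes of maps. This group has been computed when the corank $c=n-r$ is at most $3$ \cite{Hu,CHO}. Bundles with other Chern classes have been counted in corank $1$ and, on odd-dimensional projective spaces, in corank $2$ \cite{Opie,HO}.

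For larger corank, Chatham, Hu and Opie \cite{CHO} work one prime at a time. They determine the $p$-primary part for $c\leq 2p-3$. For $c<2p^2-p-2$ they use higher real $K$-theory to find elementary abelian quotients of rank at most $p-1$. They leave aside the primes with $c\geq 2p^2-p-2$, which they call \emph{very small}, although every prime is very small once $c$ is large. A sequel \cite{CHO2} detects individual nonzero classes there, for particular families of $n$ and $r$.

These results do not tell us how large $\Vect^0_r(\CP^n)$ is. Our first theorem gives a lower bound in every rank, with no metastability hypothesis.

\begin{thmx}[See Section \ref{subsec:allranks}]\label{thm:A}
There are constants $\epsilon>0$ and $c_0$ such that, whenever $r\geq 2$ and $c=n-r\geq c_0$,
\[
\#\Vect^0_r(\CP^n)\geq\exp\bigl(\epsilon\,c\,\min(r,c)\bigr).
\]
\end{thmx}

The count is thus at least exponential in $n$ for each fixed rank, and at least exponential in $n^2$ when $r/n$ stays away from $0$ and $1$. In the metastable range, this growth already occurs at each single prime. Put
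\[
\gamma_2=\frac1{96},\qquad \gamma_p=\frac{(p-1)^2}{4p^2(p^2+1)}\quad\text{for $p$ odd}.
\]

\begin{thmx}[See Section \ref{subsec:oneprime}]\label{thm:B}
Fix a prime $p$, and let $G$ be the $p$-primary part of $\Vect^0_r(\CP^{r+c})$. As $c\to\infty$, uniformly in $r\geq c$:
\begin{itemize}
\item[i.] $\log_p\#G\geq\gamma_pc^2-O(c^{3/2}\log c)$.
\item[ii.] The exponent $p^E$ of $G$ satisfies
\[
\frac{c}{2p}-O(c^{1/2}\log c)\leq E\leq\frac{c}{p-1}+O(1).
\]
\item[iii.] $G$ needs at least $(2p\gamma_p-o(1))c$ generators.
\end{itemize}
\end{thmx}

The upper bound in (ii) follows at once from a theorem of Mathew \cite{Mathew}. The content of Theorem \ref{thm:B} lies in the lower bounds, and in the absence of any congruence condition on $r$. The primes $2,3,5,7$ alone give more than $\exp(c^2/30)$ bundles for large $c$.

Both theorems come from a single detection result. To state it, call an integer $\kappa$ \emph{interior} if
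\[
r\leq p\kappa\quad\text{and}\quad p\kappa+p-1\leq n.
\]
The interior integers form an interval $[\kappa_-,\kappa_+]$ of roughly $c/p$ elements. For $\kappa$ in this interval, set
\[
N_\kappa=1+\min(\kappa-\kappa_-,\ \kappa_+-\kappa).
\]
For $l\geq1$, let $\psi_l$ be the self-map of $\CP^n_r$ that raises homogeneous coordinates to the $l$-th power. For $k\geq 1$, put
\begin{equation}\label{eq:loss}
\lambda(k)=\left\lfloor\frac{2c+k+1}{2(k+1)(p-1)}\right\rfloor+(k-1)\lfloor\log_pk\rfloor .
\end{equation}

\begin{thmx}[See Section \ref{subsec:evaluate}]\label{thm:C}
Let $p$ be a prime and let $1\leq r<n$. For each interior $\kappa$ there is a homomorphism
\[
F_\kappa\colon\{\CP^n_r,\Sigma\CP^n_r\}\to\Q_p/p^{N_\kappa}\Z_p
\]
that factors through the complex $e$-invariant. For each $k\geq1$ there are a class $\delta\in\{\CP^n_r,\Sigma\CP^n_r\}$ and an integer $\alpha$ of $p$-adic valuation $\lambda(k)$ such that
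\[
F_\kappa(\psi_l\circ\delta)=\alpha\, l^{\kappa}
\]
for all $l\geq1$ and all interior $\kappa$.
\end{thmx}

Finally, quadratic growth is the most that the $e$-invariant can detect.

\begin{thmx}[See Section \ref{sec:upper}]\label{thm:D}
The image of the complex $e$-invariant on $\Vect^0_r(\CP^{r+c})$ has order $\exp(\Theta(c^2))$ as $c\to\infty$, uniformly in $r\geq c$. At an odd prime $p$, its $p$-primary part has order at most $p^{\,c^2/(p-1)^2+9c/2}$.
\end{thmx}

\begin{rmk}
We do not compute $\Vect^0_r(\CP^n)$, and we give no upper bound for the order of the kernel of the $e$-invariant. That kernel involves the cokernel of $J$, and it may well be larger than the image. We also do not expect the constants $\gamma_p$ to be optimal. For large $p$ they are within a factor of about $4$ of the bound in Theorem \ref{thm:D}.
\end{rmk}

\subsection{Methods}

The spectrum $\CP^n_r$ is the Thom spectrum of $rL$ over $\CP^c$, where $L$ is the hyperplane bundle. Replacing $rL$ by $rL+\xi$ multiplies the Chern character of the Thom class by a characteristic class $\bh(\xi)$. Our class $\delta$ is a linearization of this change: its $e$-invariant is multiplication by a multiple of $\log\bh(\xi)$. To construct it, we must turn a spherical fibration into a stable cohomotopy class. This is easy over a suspension. Over $\CP^c$, we show that it can be done at the cost of a factor $p^{o(c)}$, using linear combinations of power maps on a bar construction. Such combinations were used by McGibbon \cite{McG} to split $\CP^\infty$, and the comparison we need is related to the truncated logarithm of Mathew and Stojanoska \cite{MS}.

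The harder question is why $\delta$ should be nonzero. The Chern character identifies $K(\CP^n_r)$ with the span of $x^r,\dots,x^n$, where $t=\log(1+x)$ generates cohomology. We regard $t$ as a $p$-adic analytic function of $x$. On the annulus between the $p$-th and the $p^2$-th roots of unity, $t$ is a unit with dominant term $\pm x^p/p$. There the eigenfunction $t^\kappa$ of the Adams operations is concentrated near $x^{p\kappa}$. Its truncation is therefore an \emph{approximate} eigenvector in $K(\CP^n_r)\otimes\Q_p$ whenever $p\kappa$ lies between $r$ and $n$, even if $\kappa$ itself does not. The homomorphism $F_\kappa$ records the first-order variation of this approximate eigenvalue. It is nonzero on $\delta$ because $\log(x/t)$ has monodromy $1-p$ around the annulus.

The use of Adams operations on stunted projective spaces is classical; see \cite{AW,CK}. The ring of functions on an annulus, and the decomposition used in Section \ref{sec:upper}, are borrowed from the theory of $(\varphi,\Gamma)$-modules \cite{Colmez}. We need no results from that theory.

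\subsection{Paper outline}

Section \ref{sec:background} extends \eqref{eq:hu} beyond the metastable range at odd primes and recalls the $e$-invariant. We construct $\delta$ in Section \ref{sec:construct} and the homomorphisms $F_\kappa$ in Section \ref{sec:detect}, which proves Theorem \ref{thm:C}. Section \ref{sec:count} deduces Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:upper}, which is linear algebra, proves Theorem \ref{thm:D}.

\subsection{Conventions}
\begin{itemize}
\item Throughout, $1\leq r<n$ and $c=n-r$. We write $X=\CP^n_r$ and $\cV=\{X,\Sigma X\}$. The group $\cV$ is finite because $X$ has only even cells.
\item We use the same symbol for a pointed space and its suspension spectrum, and for a stable map and its suspensions.
\item We write $v$ for the $p$-adic valuation, with $v(p)=1$.
\item We put $t=c_1(L)$ and $x=e^t-1=\ch(L-1)$.
\end{itemize}

\section{Background}\label{sec:background}

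\subsection{Stably trivial bundles and stable maps}

\begin{defn}
A prime $p$ is \emph{admissible} for $(n,r)$ if either $n\leq 2r$, or $p$ is odd and $n\leq p(r+1)-2$.
\end{defn}

The next statement is in line with Arone's computation of the Weiss derivatives of $BU(-)$ \cite{Arone}. We give a direct proof.

\begin{prop}\label{prop:range}
Let $P$ be the set of admissible primes. There is a surjection of sets
\[
\Vect^0_r(\CP^n)\to\bigoplus_{p\in P}\cV_{(p)}.
\]
\end{prop}

\begin{proof}
For $n\leq2r$ this follows from \eqref{eq:hu}, so assume $n>2r$. Since $K^{-1}(\CP^n)=0$, the fibration $U/U(r)\to BU(r)\to BU$ identifies $\Vect^0_r(\CP^n)$ with $[\CP^n,U/U(r)]$. For dimension reasons this is $[\CP^n,W]$, where $W=U(n+1)/U(r)$.

The Stiefel manifold $W$ contains $\Sigma X$ as a stable retract \cite{James,Miller}. Hence there is a map $\rho\colon W\to Q\Sigma X$ extending the unit $\Sigma X\to Q\Sigma X$. The cohomology of $W$ is an exterior algebra, and restriction to $\Sigma X$ identifies its indecomposables with $\tilde H^*(\Sigma X)$. So $\rho^*$ is surjective in mod $p$ cohomology.

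For $p$ odd, $H_*(Q\Sigma X;\F_p)$ is the free graded-commutative algebra on $\tilde H_*(\Sigma X;\F_p)$ and its admissible Dyer--Lashof operations \cite{CLM}. The lowest such operation is $\beta Q^{r+1}$ on the class of degree $2r+1$, and it has degree $2p(r+1)-2$. Below that degree $W$ and $Q\Sigma X$ have the same mod $p$ Betti numbers, so $\rho^*$ is an isomorphism. For $p\in P$ we have $2n\leq 2p(r+1)-3$. Therefore the localization $\rho_P$ is $2n$-connected, and
\[
[\CP^n,W_P]\to\{\CP^n,\Sigma X\}\otimes\Z_P=\bigoplus_{p\in P}\cV_{(p)}
\]
is surjective. The equality uses that $\Sigma X$ is $2r$-connected.

Finally, $W$ is the homotopy pullback of $W_P\to W_\Q\leftarrow W_{P'}$, where $P'$ is the complementary set of primes. The space $W_\Q$ is a product of Eilenberg--Mac Lane spaces in odd degrees, so every map $\CP^n\to W_\Q$ is null. Any map to $W_P$ can thus be glued to the constant map to $W_{P'}$. Hence $[\CP^n,W]\to[\CP^n,W_P]$ is surjective.
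\end{proof}

\subsection{The complex $e$-invariant}\label{subsec:e}

For a finite spectrum $Y$ with even cells, write $H(Y)=H^*(Y;\Q)$. We regard $K(Y)=K^0(Y)$ as a lattice in $H(Y)$ by the Chern character.

A map $g\colon Y\to\Sigma Y'$ between such spectra gives a cofiber sequence $Y'\to C\to Y$, and short exact sequences in $H$ and $K$. Choose a graded section $s_H$ of $H(C)\to H(Y')$, and a section $s_K$ of $K(C)\to K(Y')$ that preserves the skeletal filtration. Their difference is a linear map
\[
\varphi=s_K-s_H\colon H(Y')\to H(Y).
\]
The $e$-invariant $e(g)$ is the class of $\varphi$ modulo graded maps and maps that carry $K(Y')$ into $K(Y)$. It is additive in $g$ and natural in $Y$ and $Y'$ \cite{Adams}. By the K\"unneth formula, $e(g\wedge1)=e(g)\otimes1$.

Now take $Y=Y'=X$ and fix a prime $p$. Write
\[
H=H(X)\otimes\Q_p=x^r\Q_p[x]/(x^{n+1}),\qquad M=K(X)\otimes\Z_p=x^r\Z_p[x]/(x^{n+1}).
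\]
The map $\psi_l$ induces the Adams operation $\psi^l$, which sends $t^i$ to $l^it^i$ and $x$ to $(1+x)^l-1$. We will also use the derivation
\[
\theta=t\frac{d}{dt}=\log(1+x)\,(1+x)\frac{d}{dx},
\]
which commutes with every $\psi^l$.

Call an operator \emph{triangular} if it preserves the $x$-adic filtration. Let $\cT$ be the space of triangular endomorphisms of $H$. Let $\cT_0\subset\cT$ consist of those that preserve $M$, and let $\cD\subset\cT$ consist of those that are diagonal in the basis $t^r,\dots,t^n$. The $p$-primary part of the $e$-invariant is a homomorphism
\begin{equation}\label{eq:ep}
e_p\colon\cV\to\cT/(\cT_0+\cD).
\end{equation}
If $q$ is prime to $p$, then $\psi^q$ commutes with $s_H$ and preserves $K(C)\otimes\Z_p$. So the representative $\varphi$ above satisfies
\begin{equation}\label{eq:cocycle}
[\psi^q,\varphi]\in\cT_0 .
\end{equation}

\section{A construction of stably trivial bundles}\label{sec:construct}

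\subsection{Stable lifts to a suspension}

Write $\ell_k=\lcm(1,\dots,k)$.

\begin{prop}\label{prop:lift}
Let $a\geq1$, and let $E$ be a spectrum with $\pi_iE=0$ for $i<2a$. Put $B=\Omega^\infty E$ and $G=\Omega B$, and let $\iota\colon\Sigma G\to B$ and $\ev\colon\Sigma^\infty B\to E$ be the counits. Let $Y$ be a pointed CW complex of dimension at most $2c$, and suppose that $k\geq1$ satisfies
\[
(k+1)(2a-1)>2c.
\]
Then for every pointed map $f\colon Y\to B$ there is a stable map $\tilde f\colon Y\to\Sigma G$ with
\[
\ev\circ\iota\circ\tilde f=\ell_k^{\,k-1}\cdot\ev\circ f.
\]
\end{prop}

\begin{proof}
Take a functorial group model for $G$, such as the Kan loop group. The bar filtration $\Sigma G=B_1\subset B_2\subset\cdots$ of $B$ has quotients $B_s/B_{s-1}=\Sigma^sG^{\wedge s}$. Since $G$ is $(2a-2)$-connected, $f$ lifts stably to a map $f_k\colon Y\to B_k$.

Multiplication by $m$ on $E$ induces a filtered self-map $[m]$ of $B$, with $\ev\circ[m]=m\cdot\ev$. The induced self-map of $G$ is homotopic to the $m$-th power map. For a rational polynomial $R$ of degree at most $k$, we have
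\[
R'(0)=\sum_{i=1}^k\frac{(-1)^{i-1}}{i}\,\Delta^iR(0),
\]
where $\Delta$ is the forward difference. So there are integers $z_1,\dots,z_k$ such that
\begin{equation}\label{eq:z}
\sum_{m=1}^kz_mR(m)=\ell_kR'(0)\qquad\text{whenever $\deg R\leq k$ and $R(0)=0$.}
\end{equation}
Let $\Psi=\sum_m z_m[m]$. This is a stable self-map of each $B_s$ and each $B_s/B_{s-1}$, and $\ev\circ\Psi=\ell_k\cdot\ev$.

We claim that $\Psi\circ g=0$ for every stable map $g\colon Y\to\Sigma^sG^{\wedge s}$ with $s\geq2$. The stable self-maps of $G_+$ form a ring under convolution, in which the $m$-th power map is the $m$-th power of the identity map. Write the identity map as $1+u$, where $1$ is the unit for convolution. Then $u$ factors through $G_+\to G$, so its $i$-th convolution power factors through $G^{\wedge i}$. By the binomial theorem, on $\Sigma^\infty G$ we have
\[
[m]=\sum_{i\geq1}\binom mi u_i,
\]
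where $u_i$ is independent of $m$ and factors through $G^{\wedge i}$. It follows that
\[
[m]\circ g=\sum_{i_1,\dots,i_s\geq1}\binom m{i_1}\cdots\binom m{i_s}\,(u_{i_1}\wedge\dots\wedge u_{i_s})\circ g .
\]
A term with $i_1+\dots+i_s>k$ factors through a spectrum whose cells have dimension at least $(k+1)(2a-1)>2c$, so it vanishes. In each remaining term, the coefficient is a polynomial in $m$ of degree at most $k$ that is divisible by $m^2$. The claim now follows from \eqref{eq:z}.

By the claim, if $f_s\colon Y\to B_s$ is a stable map and $s\geq2$, then $\Psi\circ f_s$ lifts to a stable map $f_{s-1}\colon Y\to B_{s-1}$. Each such step multiplies the composite to $E$ by $\ell_k$. We take $\tilde f=f_1$.
\end{proof}

\subsection{The logarithm of a spherical fibration}

For a virtual complex bundle $\xi$, let $\bh(\xi)$ be the multiplicative characteristic class with $\bh(L)=(e^t-1)/t$. The $K$-theory Thom class of $\xi$ has Chern character $\bh(\xi)$ times the cohomology Thom class. Put
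\[
\beta(t)=\log\frac{e^t-1}{t}=\sum_{i\geq1}\beta_it^i,\qquad\text{so that}\qquad\log\bh(\xi)=\sum_{i\geq1}\beta_i\,i!\,\ch_i(\xi).
\]

\begin{prop}\label{prop:log}
Let $a,k\geq1$ satisfy $(k+1)(2a-1)>2c$. There is a stable map $d\colon\CP^c\to\sphere^1$ whose $e$-invariant is represented by the power series
\begin{equation}\label{eq:b}
b=\ell_k^{\,k-1}\sum_{j=1}^a(-1)^{a-j}\binom aj\beta(jt),
\end{equation}
taken modulo $t^{c+1}$.
\end{prop}

\begin{proof}
Let $E=\tau_{\geq2a}ku$. The class $\xi=(L-1)^a$ is pulled back from $\CP^c/\CP^{a-1}$, so it is classified by a map $f\colon\CP^c\to B=\Omega^\infty E$. Let $\tilde f\colon\CP^c\to\Sigma G$ be given by Proposition \ref{prop:lift}. Let $\xi_G$ be the virtual bundle of rank zero classified by $\Sigma G\to B\to BU$.

Since $\xi_G$ is trivial over the cone on $G$, its Thom spectrum sits in a cofiber sequence
\[
\sphere\to(\Sigma G)^{\xi_G}\to\Sigma G\xrightarrow{\ \partial\ }\sphere^1 .
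\]
Set $d=\partial\circ\tilde f$. The resulting cofiber sequence $\sphere\to C\to\CP^c$ maps to the one above. Pulling back the two Thom classes to $C$ gives the sections $s_K$ and $s_H$. Hence $e(d)$ is represented by $\tilde f^*(\bh(\xi_G)-1)$.

Cup products vanish on $\Sigma G$, so $\bh(\xi_G)-1=\log\bh(\xi_G)$. This class is a linear combination of the $\ch_i$, so it is pulled back from the spectrum $E$ along $\ev\circ\iota$. Its pullback along $\tilde f$ is therefore $\ell_k^{\,k-1}\log\bh(\xi)$, which is $b$.
\end{proof}

Since $X$ is the Thom spectrum of $rL$ over $\CP^c$ \cite{Atiyah}, there is a Thom diagonal $X\to\CP^c_+\wedge X$. In cohomology it gives the usual action of $\Q[t]/(t^{c+1})$ on $H(X)$.

\begin{defn}\label{def:delta}
With $d$ as in Proposition \ref{prop:log}, let $\delta\in\cV$ be the composite
\[
X\to\CP^c_+\wedge X\to\CP^c\wedge X\xrightarrow{\ d\wedge1\ }\Sigma X .
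\]
\end{defn}

The naturality of the $e$-invariant gives the following.

\begin{cor}\label{cor:edelta}
The class $e_p(\psi_l\circ\delta)$ is represented by the operator $f\mapsto b\cdot\psi^l(f)$ on $H$.
\end{cor}

\section{Detection by residues}\label{sec:detect}

Throughout this section, $p$ is a fixed prime.

\subsection{Preliminaries on an annulus}

Put
\[
\sigma_0=\frac1{p(p-1)},\qquad\sigma_1=\frac1{p-1},\qquad\eta(\sigma)=1-(p-1)\sigma .
\]
We will use that $\sigma_1-\sigma_0=1/p$, that $\eta(\sigma_0)=1-1/p$, and that $\eta(\sigma_1)=0$.

Let $\cA$ be the ring of Laurent series $f=\sum_{i\in\Z}f_ix^i$ over $\Q_p$ that converge on the annulus $\sigma_0<v(x)<\sigma_1$. For $\sigma\in(\sigma_0,\sigma_1)$, the Gauss valuation
\[
v_\sigma(f)=\min_i\bigl(v(f_i)+i\sigma\bigr)
\]
satisfies $v_\sigma(fg)=v_\sigma(f)+v_\sigma(g)$. The inequalities for individual coefficients that we derive from $v_\sigma$ also hold at $\sigma=\sigma_0$ and $\sigma=\sigma_1$, by continuity.

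Define $\Res(f\,dx)=f_{-1}$, so that $\Res(df)=0$. Suppose that $f=f_mx^m(1+g)$ with $f_m\neq0$ and $v_\sigma(g)>0$ for all $\sigma\in(\sigma_0,\sigma_1)$. Then $f$ is a unit and $\log(1+g)\in\cA$, so $\Res(df/f)=m$.

\begin{lemma}\label{lem:t}
The series $t=\log(1+x)$ is a unit of $\cA$. It satisfies $v_\sigma(t)=p\sigma-1$ and $\Res(dt/t)=p$. In particular, $v_\sigma(t/x)=-\eta(\sigma)$.
\end{lemma}

\begin{proof}
Among the terms $\pm x^i/i$ with $v(i)=j$, the smallest valuation is $p^j\sigma-j$, attained only at $i=p^j$. The successive differences of these numbers are $p^j(p-1)\sigma-1$. They are negative for $j=0$ and positive for $j\geq1$. So the term with $i=p$ is strictly dominant.
\end{proof}

\begin{lemma}\label{lem:beta}
For $j\geq1$, the power series $\theta(\beta(jt))$ lies in $\cA$ and has $v_\sigma\geq-\eta(\sigma)$. Moreover,
\[
\Res\Bigl(\theta(\beta(jt))\,\frac{dt}t\Bigr)=\begin{cases}1-p&\text{if }p\nmid j,\\0&\text{if }p\mid j.\end{cases}
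\]
\end{lemma}

\begin{proof}
Put $w=(1+x)^j-1$. Then
\[
\theta(\beta(jt))=\frac{jt}{w}(1+w)-1,\qquad\theta(\beta(jt))\,\frac{dt}{t}=\frac{dw}w-\frac{dt}t .
\]
If $p\nmid j$, then $w/x$ is a unit of $\Z_p[[x]]$, and the assertions follow from Lemma \ref{lem:t}.

If $p\mid j$, then $w$ is an integral multiple of $(1+x)^p-1$. Hence $v_\sigma(w)\geq p\sigma>1/(p-1)$. Since $v(i+1)\leq i/(p-1)$, we get
\[
\frac{jt}{w}=\sum_{i\geq0}\frac{(-w)^i}{i+1}=1+g,\qquad v_\sigma(g)>0 .
\]
So $v_\sigma(\theta(\beta(jt)))\geq0$. The form $dw/w-dt/t$ equals $-dg/(1+g)$, which has residue zero.
\end{proof}

\subsection{Approximate eigenvectors}

Fix an interior integer $\kappa$ and put $s=p\kappa$. Define a power series $u$ and a functional $u^*$ on $\cA$ by
\[
u=(pt)^\kappa=\sum_{i\geq0}u_ix^i,\qquad u^*(f)=\Res\Bigl(\frac fu\,\frac{dt}t\Bigr),\qquad u^*_j=u^*(x^j).
\]
Both have weight $\kappa$:
\begin{equation}\label{eq:eigen}
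\theta u=\kappa u,\qquad\psi^lu=l^\kappa u,\qquad u^*(\theta f)=\kappa\,u^*(f).
\end{equation}
The last identity is $\Res\,d(f/u)=0$.

By Lemma \ref{lem:t}, $v_\sigma(u)=s\sigma$. The number $u^*_j$ is the coefficient of $x^{-1}$ in $x^j/(ut(1+x))$, and this series has valuation $(j-s-p)\sigma+1$. Therefore
\begin{equation}\label{eq:bounds}
v(u_i)\geq(s-i)\sigma,\qquad v(u^*_j)\geq(j-s)\sigma+\eta(\sigma)\qquad\text{for all }\sigma\in[\sigma_0,\sigma_1].
\end{equation}

We describe a triangular operator $A$ on $\Q_p[[x]]$ by its matrix, writing $Ax^i=\sum_{j\geq i}A_{ji}x^j$. It induces an element $\bar A\in\cT$, whose matrix is the block $r\leq i\leq j\leq n$. Passing from $A$ to $\bar A$ respects composition.

\begin{defn}
A triangular operator $A$ is \emph{tame} if $v(A_{ji})\geq-(j-i)\sigma_0-\eta(\sigma_0)$ for all $j\geq i$.
\end{defn}

Since $\theta x^i=i\,x^i(1+x)\,t/x$, the operator $\theta$ is tame by Lemma \ref{lem:t}. Multiplication by $\theta(\beta(jt))$ is tame by Lemma \ref{lem:beta}. Tame operators are closed under sums, and under composition on either side with triangular operators that have entries in $\Z_p$.

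For $\varphi\in\cT$, with matrix $(\varphi_{ji})$ in the basis $x^r,\dots,x^n$, put
\[
\langle\varphi\rangle_\kappa=\sum_{r\leq i\leq j\leq n}u^*_j\,\varphi_{ji}\,u_i .
\]

\begin{prop}\label{prop:truncate}
If $A$ is tame, then $\langle\bar A\rangle_\kappa-u^*(Au)\in p^{N_\kappa}\Z_p$.
\end{prop}

\begin{proof}
By \eqref{eq:bounds} and tameness, the power series $Au$ lies in $\cA$, and $u^*(Au)=\sum_{0\leq i\leq j}u^*_jA_{ji}u_i$. We estimate a term of this sum in two ways.

Using $\sigma_1$ for $u^*_j$ and $\sigma_0$ for $u_i$ gives
\[
v(u^*_jA_{ji}u_i)\geq(j-s)\sigma_1-(j-i)\sigma_0-\eta(\sigma_0)+(s-i)\sigma_0>\frac{j-s}p-1 .
\]
Valuations on $\Q_p$ are integers. So the terms with $j>n$ have valuation at least $\lfloor(n+1-s)/p\rfloor=\kappa_+-\kappa+1$.

Using $\sigma_0$ for $u^*_j$ and $\sigma_1$ for $u_i$ gives
\[
v(u^*_jA_{ji}u_i)\geq(j-s)\sigma_0-(j-i)\sigma_0+(s-i)\sigma_1=\frac{s-i}p .
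\]
So the terms with $i<r$ have valuation at least $\lfloor(s-r)/p\rfloor+1=\kappa-\kappa_-+1$.

The remaining terms have $r\leq i\leq j\leq n$, and their sum is $\langle\bar A\rangle_\kappa$.
\end{proof}

\subsection{The residue invariants}\label{subsec:evaluate}

\begin{prop}\label{prop:F}
The linear map $\varphi\mapsto\langle[\theta,\varphi]\rangle_\kappa$ induces a homomorphism
\[
\cT/(\cT_0+\cD)\to\Q_p/p^{N_\kappa}\Z_p .
\]
\end{prop}

\begin{proof}
Elements of $\cD$ commute with $\theta$. Given $\varphi\in\cT_0$, extend its matrix by zero to a triangular operator $\Phi$ on $\Q_p[[x]]$, with entries in $\Z_p$. Then $A=[\theta,\Phi]$ is tame, and $\bar A=[\theta,\varphi]$. By \eqref{eq:eigen},
\[
u^*(Au)=\kappa\,u^*(\Phi u)-\kappa\,u^*(\Phi u)=0.
\]
Now apply Proposition \ref{prop:truncate}.
\end{proof}

\begin{defn}
Let $F_\kappa\colon\cV\to\Q_p/p^{N_\kappa}\Z_p$ be the composite of $e_p$ with the homomorphism of Proposition \ref{prop:F}.
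\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Given $k$, put
\[
h=1+\left\lfloor\frac{2c+k+1}{2(k+1)(p-1)}\right\rfloor,\qquad a=(p-1)h.
\]
Then $(k+1)(2a-1)>2c$. Let $b$ be the series \eqref{eq:b}, and let $\delta$ be the class of Definition \ref{def:delta}.

By Corollary \ref{cor:edelta}, $e_p(\psi_l\circ\delta)$ is represented by $\varphi=b\cdot\psi^l$. Since $\theta$ is a derivation that commutes with $\psi^l$, we have $[\theta,\varphi]=\bar A$ for the tame operator $A=\theta(b)\cdot\psi^l$. By \eqref{eq:eigen}, $Au=l^\kappa\,\theta(b)\,u$. Proposition \ref{prop:truncate} now gives
\[
F_\kappa(\psi_l\circ\delta)=u^*(Au)=\alpha\,l^\kappa,\qquad\text{where}\quad\alpha=\Res\Bigl(\theta(b)\frac{dt}t\Bigr).
\]

It remains to find $v(\alpha)$. Let $\zeta$ be a primitive $p$-th root of unity, and let $\Tr$ be the trace from $\Q_p(\zeta)$ to $\Q_p$. By Lemma \ref{lem:beta},
\[
\alpha=(1-p)\,\ell_k^{\,k-1}\sum_{p\nmid j}(-1)^{a-j}\binom aj=\frac{p-1}{p}\,\ell_k^{\,k-1}\,\Tr\bigl((\zeta-1)^a\bigr).
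\]
We have $(\zeta-1)^a=p^h\mu$ for a unit $\mu$ of $\Z_p[\zeta]$. This unit is congruent modulo $\zeta-1$ to an integer $m$ prime to $p$, so $\Tr\mu\equiv(p-1)m\not\equiv0\pmod p$. Therefore
\[
v(\alpha)=h-1+(k-1)\lfloor\log_pk\rfloor=\lambda(k).\qedhere
\]
\end{proof}

\section{Lower bounds for vector bundle counts}\label{sec:count}

\subsection{Counting at one prime}\label{subsec:oneprime}

Let $J$ be the number of interior integers. Then
\begin{equation}\label{eq:J}
\frac{c+3}p-2\leq J\leq\frac{c+1}{p}.
\end{equation}
For $p$ odd, let $q>1$ be an integer that generates $(\Z/p^2)^\times$. For $p=2$, let $q=3$. Put
\[
w(m)=\sum_{j=1}^mv(q^j-1).
\]
For $p$ odd, $v(q^j-1)$ equals $1+v(j)$ if $p-1$ divides $j$, and is zero otherwise. For $p=2$, it equals $1$ if $j$ is odd and $2+v(j)$ if $j$ is even. Hence
\begin{equation}\label{eq:omega}
w(m)\leq\omega m,\qquad\text{where}\quad\omega=\frac p{(p-1)^2}\ \text{ for $p$ odd},\qquad\omega=\frac52\ \text{ for }p=2.
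\end{equation}
Note that $\gamma_p=1/(4p^2(1+2\omega))$ for every $p$.

\begin{prop}\label{prop:count}
Let $k\geq1$ and $\lambda=\lambda(k)$. The image of $\cV_{(p)}$ under $(F_\kappa)_\kappa$ contains a subgroup $S$ of exponent at most $p^{\lceil J/2\rceil}$ with
\[
\log_p\#S\geq\sum_{m=0}^{J-1}\max\Bigl(0,\ \Bigl\lceil\frac{J-m}2\Bigr\rceil-\lambda-w(m)\Bigr).
\]
If $J>2\lambda$, then $S$ has an element of order $p^{\lceil J/2\rceil-\lambda}$, and
\begin{equation}\label{eq:count}
\log_p\#S\geq\frac{(J-2\lambda)^2}{4(1+2\omega)}.
\end{equation}
\end{prop}

\begin{proof}
List the interior integers as $\kappa_0,\dots,\kappa_{J-1}$, starting at the middle and moving outwards on alternate sides. We can do this so that $N_{\kappa_m}=\lceil(J-m)/2\rceil$, and so that $\{\kappa_0,\dots,\kappa_m\}$ is an interval with $\kappa_m$ as an endpoint.

The group $S$ will be the image of the subgroup of $\cV$ generated by the classes $\psi_l\circ\delta$. Since the targets of the $F_\kappa$ are $p$-primary, $S$ is contained in the image of $\cV_{(p)}$. By Theorem \ref{thm:C}, it lies in $\prod_m\Z/p^{N_{\kappa_m}}$. Consider
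\[
\delta_m=\prod_{i<m}(\psi_q-q^{\kappa_i})\circ\delta,\qquad\text{for which}\qquad F_\kappa(\delta_m)=\alpha\prod_{i<m}(q^\kappa-q^{\kappa_i}).
\]
The right-hand side vanishes at $\kappa_0,\dots,\kappa_{m-1}$, and at $\kappa_m$ it has valuation $\lambda+w(m)$. Filtering $S$ by the vanishing of the first $m$ coordinates gives the first inequality. The class $\delta_0$ provides the element of order $p^{\lceil J/2\rceil-\lambda}$.

For \eqref{eq:count}, the $m$-th summand is at least the positive part of $J/2-\lambda-(\frac12+\omega)m$. Compare the sum with the integral of this decreasing function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:hu}, $G=\cV_{(p)}$. Take $k=\lceil\sqrt c\,\rceil$. Then $\lambda(k)=O(c^{1/2}\log c)$ by \eqref{eq:loss}, while $J=c/p+O(1)$. Proposition \ref{prop:count} gives (i) and the lower bound in (ii).

The group $S$ has exponent at most $p^{c/(2p)+1}$, so it needs at least $(\log_p\#S)/(c/(2p)+1)$ generators. Since $S$ is a subquotient of $G$, this gives (iii).

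For the upper bound in (ii), let $Z=X\wedge DX$, so that $\cV=\pi_{-1}Z$. The spectrum $Z$ has even cells, all of dimension at least $-2c$. Hence $\pi_{-1}Z$ is a quotient of $\pi_{-1}(Z\wedge\tau_{[1,2c-1]}\sphere)$. Mathew \cite{Mathew} shows that the identity of the $p$-local spectrum $\tau_{[1,m]}\sphere$ is annihilated by a power of $p$ with exponent at most $m/(2p-2)+O(1)$. Take $m=2c-1$.
\end{proof}

\subsection{First examples}

For large primes, the choice $k=p-1$ is more convenient. It gives
\begin{equation}\label{eq:smallloss}
\lambda(p-1)=\left\lfloor\frac{2c+p}{2p(p-1)}\right\rfloor,
\end{equation}
which is zero when $c<p^2-3p/2$. This lets us compare Proposition \ref{prop:count} with known cases.

\begin{ex}
Let $p$ be odd and $c\leq2p-3$. Then $J\leq1$, and we detect a copy of $\Z/p$ exactly when some multiple of $p$ lies between $r$ and $n-(p-1)$. By \cite[Theorem B]{CHO}, this is the whole $p$-primary part.
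\end{ex}

\begin{ex}
Let $p$ be odd, let $c=(p-1)^2$, and let $r\geq c$ be divisible by $p$. Then $J=p-2$, and $w(m)=0$ for $m<J$. So $\#\Vect^0_r(\CP^{r+c})$ is divisible by $p^{(p-1)^2/4}$. Higher real $K$-theory gives the divisor $p^{p-2}$ \cite[Theorem E]{CHO}.
\end{ex}

\begin{ex}
Let $r=2$, $p\geq5$ and $2p-1\leq n\leq3p-2$. Then $p$ is admissible and $\kappa=1$ is interior, so there are at least $p$ stably trivial rank $2$ bundles on $\CP^n$. The first dimension $n=2p-1$ is the one in which Rees \cite{Rees} found his examples.
\end{ex}

\subsection{Counting in all ranks}\label{subsec:allranks}

\begin{lemma}\label{lem:uniform}
For all sufficiently large $c$, all $r\geq1$, and all primes $p$ with $11\leq p\leq c/2$,
\[
\log_p\#\cV_{(p)}\geq\frac{c^2}{400p^2}.
\]
\end{lemma}

\begin{proof}
Take $k=p-1$. Suppose first that $p\leq c/20$. By \eqref{eq:J} and \eqref{eq:smallloss},
\[
J-2\lambda\geq\frac cp-2-\frac c{5p}-\frac1{10}\geq\frac{2c}{3p}.
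\]
Since $1+2\omega\leq5/4$, the bound \eqref{eq:count} is at least $c^2/(12p^2)$.

Now suppose that $c/20<p\leq c/2$. Then $J\geq1$ by \eqref{eq:J}, and $\lambda=0$ once $c$ is large. So Proposition \ref{prop:count} gives $\log_p\#\cV_{(p)}\geq1>c^2/(400p^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the prime number theorem, there is a constant $y_0\geq18$ such that
\[
\sum_{y\leq p\leq4y/3}\frac{\log p}{p^2}\geq\frac1{8y}\qquad\text{for all }y\geq y_0 .
\]
Put $y=\max\bigl(y_0,(n+2)/(r+1)\bigr)$. Every prime $p\geq y$ is admissible.

We check that $4y/3\leq c/2$ when $c$ is large. This is clear if $y=y_0$. Otherwise $r+1\leq(n+2)/18$, which gives $c\geq\frac89(n+2)$. Since $r\geq2$, we also have $4y/3\leq\frac49(n+2)$, as required.

Proposition \ref{prop:range} and Lemma \ref{lem:uniform} now give
\[
\log\#\Vect^0_r(\CP^n)\geq\sum_{y\leq p\leq4y/3}\frac{c^2\log p}{400p^2}\geq\frac{c^2}{3200y}.
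\]
Finally, $c(r+1)/(c+r+2)\geq\frac12\min(r,c)$, so $c/y\geq\min(r,c)/y_0$. We may take $\epsilon=1/(3200y_0)$.
\end{proof}

\section{An upper bound for the image of the $e$-invariant}\label{sec:upper}

Fix a prime $p$, and let $q$, $w$ and $\omega$ be as in Section \ref{subsec:oneprime}. We compare three orders in the algebra $\cD\cong\Q_p^{c+1}$:
\[
\Lambda=\Z_p[\psi^q]\ \subset\ R=\cD\cap\cT_0\ \subset\ \cO=\Z_p^{c+1}.
\]
The Vandermonde determinant gives
\begin{equation}\label{eq:vandermonde}
\log_p[\cO:\Lambda]=\sum_{r\leq i<j\leq n}v(q^j-q^i)=\sum_{m=1}^cw(m).
\end{equation}

\begin{lemma}\label{lem:index}
The image of $e_p$ has order at most $[R:\Lambda]$.
\end{lemma}

\begin{proof}
Let $\cN\subset\cT_0$ consist of the operators that strictly raise the filtration. The eigenvalues of $\psi^q$ on $H$ are distinct, so $\varphi\mapsto[\psi^q,\varphi]$ has kernel $\cD$. By \eqref{eq:cocycle}, it embeds the image of $e_p$ in $\cN/[\psi^q,\cT_0]$.

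On $\cN$, this commutator has eigenvalues $q^j-q^i$ for $i<j$. So $[\psi^q,\cN]$ has index $[\cO:\Lambda]$ in $\cN$, by \eqref{eq:vandermonde}. Taking diagonal entries identifies $\cT_0/\cN$ with $\cO$, and hence
\[
[\psi^q,\cT_0]/[\psi^q,\cN]\cong\cT_0/(\cN+R)\cong\cO/R .
\]
Therefore $\cN/[\psi^q,\cT_0]$ has order $[\cO:\Lambda]/[\cO:R]=[R:\Lambda]$.
\end{proof}

\begin{lemma}\label{lem:gens}
Let $p$ be odd. The group $R/\Lambda$ has exponent at most $p^{\omega c}$, and it can be generated by at most $c/p+2p$ elements.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the idempotent of $\cO$ belonging to $t^i$ lies in $p^{-w(i-r)-w(n-i)}\Lambda$. With \eqref{eq:omega}, this gives the bound on the exponent.

The lattice $R$ is saturated in $\End(M)$, so $R/p$ embeds in $\End(M/p)$. The number of generators of $R/\Lambda$ is therefore $c+1-\dim\bar\Lambda$, where $\bar\Lambda$ is the image of $\Lambda$ in $\End(M/p)$. Since $q$ topologically generates $\Z_p^\times$, the ring $\Lambda$ contains $\psi^l$ for every $l$ prime to $p$. We claim that $\dim\bar\Lambda\geq(p-1)J$, and we may assume that $J\geq1$.

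Work modulo $p$, and put $y=1+x$ and $z=x^p=y^p-1$. Consider the subquotient
\[
x^{p\kappa_-}\F_p[x]/(x^{p(\kappa_++1)})
\]
of $M/p$. It has the basis $y^iz^\kappa$, with $0\leq i<p$ and $\kappa$ interior. For $1\leq i<p$, the operator $\psi^i$ sends $yz^{\kappa_-}$ to $y^if(z)$, where $f$ has order exactly $\kappa_-$ in $z$. For any $f$,
\[
(\psi^{1+p}-1)\bigl(y^if(z)\bigr)=y^i\bigl((1+z)^if(z+z^p+z^{p+1})-f(z)\bigr).
\]
Since $p\geq3$ and $i\not\equiv0\pmod p$, this operator raises the order in $z$ by exactly one. So the $\Lambda$-module generated by $yz^{\kappa_-}$ has dimension at least $(p-1)J$, which proves the claim.

By \eqref{eq:J}, $c+1-(p-1)J\leq J+2p-2\leq c/p+2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $p$ odd, Lemmas \ref{lem:index} and \ref{lem:gens} give
\[
\log_p\#\operatorname{im}(e_p)\leq\frac{pc}{(p-1)^2}\Bigl(\frac cp+2p\Bigr)\leq\frac{c^2}{(p-1)^2}+\frac{9c}2 .
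\]
By Lemma \ref{lem:index} and \eqref{eq:vandermonde}, the image of $e_p$ is trivial for $p>c+1$, and $\log_2\#\operatorname{im}(e_2)\leq\frac54c(c+1)$. The series $\sum_p(\log p)/(p-1)^2$ converges, and $\sum_{p\leq c+1}\log p=O(c)$. Summing over $p$ therefore shows that the image of $e$ has order $\exp(O(c^2))$.

The homomorphisms $F_\kappa$ factor through the $e$-invariant. So the matching lower bound follows from \eqref{eq:count}, as in the proof of Theorem \ref{thm:B}.
\end{proof}

\end{document}
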